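\documentclass[10pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionB}{Assumption B}
\newtheorem*{assumptionAC}{Assumption AC}

\begin{document}
\title{Damped stochastic evolution equations of second order:\\
existence and convergence without It\^o's formula}
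\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Emmrich and \v{S}i\v{s}ka on existence of a solution and convergence of a full discretization for second order stochastic evolution equations with nonlinear damping. The assumptions are unchanged. Stochastic calculus enters only through the construction of the It\^o integral and its isometry. The energy equality, continuity of paths and uniqueness are proved along the way.
\end{abstract}

\section{Introduction}

The subject of this note is the initial value problem
\[
\ddot u + A\dot u + Bu = f + C(u,\dot u)\dot W \ \text{ in } (0,T),
\qquad u(0)=u_0,\quad \dot u(0)=v_0 .
\]
Here $A$ is a nonlinear damping of monotone type, $B$ is linear, symmetric and strongly positive, $W$ is an infinite dimensional Wiener process, and all three operators may be random. In terms of $v=\dot u$ and $(Kv)(t):=\int_0^t v\,ds$, the problem reads
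\begin{equation}\label{eq:main}
u=u_0+Kv,\qquad
v(t)=v_0+\int_0^t (f-Av-Bu)\,ds+\int_0^t C(u,v)\,dW .
\end{equation}

The deterministic theory goes back to Lions and Strauss~\cite{LS} and the stochastic theory to Pardoux~\cite{Pardoux}. Emmrich and \v{S}i\v{s}ka~\cite{ES} admitted random operators, dispensed with Pardoux's local Lipschitz condition and obtained the solution as the limit of a full discretization. For equations of first order, the corresponding convergence theorem is due to Gy\"ongy and Millet~\cite{GM}.

The proof in~\cite{ES} is the only one of that theorem known to us. Its deepest ingredient is quoted: the It\^o formula for the square of the norm in a triple $V\hookrightarrow H\hookrightarrow V^*$, see~\cite{Pardoux}, Krylov and Rozovskii~\cite{KR} or Pr\'ev\^ot and R\"ockner~\cite[Theorem~4.2.5]{PR}. The formula supplies the energy equality, the continuity of paths and uniqueness. It is also used in~\cite{GM} and in the alternative existence proof for first order equations by Marinelli, Scarpa and Stefanelli~\cite{MSS}. Krylov~\cite{Krylov13} found a short proof of it when $V$ is a Hilbert space. For Banach spaces, which are needed here, the known proofs are involved; see the discussions in~\cite{Krylov13} and~\cite[Remark~2.3]{MSS}.

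Our aim is to prove the theorem of~\cite{ES} by a shorter argument that needs no It\^o formula, not even in finite dimensions. We work instead with the It\^o isometry and the Hilbert space inequality
\begin{equation}\label{eq:basic}
|x|^2-|\xi|^2\le 2(x-\xi,x).
\end{equation}
The main observation is as follows. Inequality~\eqref{eq:basic}, which makes the implicit Euler method stable, also gives an energy \emph{inequality} for every It\^o process in the triple. The defect in that inequality is therefore a nonnegative quadratic form, and its square root is a seminorm. It vanishes on martingales and on absolutely continuous processes, and every process is a sum of two such processes and a remainder of small defect. Hence the defect is zero. The same splitting shows that paths are continuous.

The discrete part of the argument is shortened too. A single weighted inequality gives both the a priori bounds and the identification of the limit. We pass to the limit at each fixed time, so that no remainder terms have to be estimated and the terminal value needs no separate treatment. Strong convergence then holds at every time and not only at $T$.

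We now recall the discretization from~\cite{ES}. Take a finite dimensional space $V_m$ from a Galerkin scheme and $r,N\in\N$, and put $\tau:=T/N$, $t_n:=n\tau$ and $f^n:=\tau^{-1}\int_{t_{n-1}}^{t_n}f\,ds$. Let $C^r$ arise from $C=(C_j)_{j\in\N}$ by replacing the components with $j>r$ by zero. Set $\Delta W^1:=0$ and $\Delta W^n:=W(t_n)-W(t_{n-1})$ for $n\ge2$. Starting from $V_m$-valued $u^0$ and $v^0$, one seeks $V_m$-valued $u^n$ and $v^n$, $n=1,\dots,N$, such that for all $\varphi\in V_m$
\begin{equation}\label{eq:scheme}
\begin{gathered}
u^n=u^{n-1}+\tau v^n,\qquad
(v^n-\xi^n,\varphi)=\tau\langle f^n-Av^n-Bu^n,\varphi\rangle,\\
\text{where}\quad \xi^n:=v^{n-1}+\sum_{j=1}^r C_j(u^{n-1},v^{n-1})\,\Delta W^n_j .
\end{gathered}
\end{equation}

Several of our devices are borrowed. The overall plan is the monotonicity method of Minty~\cite{Minty} in the form used in~\cite{ES,GM,KR}, and the right-hand side of~\eqref{eq:key} below corresponds to the functional $F_y$ of~\cite{GM}. Our discrete weights are those of the usual proof of the discrete Gronwall lemma. Expanding the squared norm along time increments is the method of~\cite{KR}; see also Krylov~\cite{Krylov16}, where~\eqref{eq:basic} is used in the deterministic case. Subtracting a $V$-valued approximation of the martingale part is an idea from Pardoux's proof of the energy equality~\cite{Pardoux}. Exponential averaging in time is familiar from parabolic equations, see Landes~\cite{Landes}. What we have not seen elsewhere is the combination of these devices through the seminorm argument in Theorem~\ref{thm:energy}.

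The assumptions and results are stated in Section~\ref{sec:statement}. Section~\ref{sec:discrete} deals with the discrete problem and Section~\ref{sec:energy} with the energy equality. Weak limits are taken in Section~\ref{sec:limits} and identified in Section~\ref{sec:identify}. Section~\ref{sec:unique} contains the proof of uniqueness.

\section{Assumptions and statement of the results}\label{sec:statement}

Let $(H,(\cdot,\cdot),|\cdot|)$ be a real separable Hilbert space and let $V_A$, $V_B$ be real, separable, reflexive Banach spaces with dense and continuous embeddings
\[
V_A\hookrightarrow V_B\hookrightarrow H=H^*\hookrightarrow V_B^*\hookrightarrow V_A^* .
\]
Duality pairings are written $\langle\cdot,\cdot\rangle$, and $|\cdot|$ also denotes the norm of $l^2(H)$. The Galerkin scheme $(V_m)_{m\in\N}$ is an increasing sequence of finite dimensional subspaces whose union is dense in $V_A$. We fix $p\in[2,\infty)$ and $q:=p/(p-1)$. Constants $c$ do not depend on the discretization.

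The stochastic basis $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ satisfies the usual conditions, and $W=(W_j)_{j\in\N}$ is a sequence of independent Wiener processes with respect to $(\F_t)$. For a Banach space $X$, we abbreviate $L^\gamma(X):=L^\gamma((0,T)\times\Omega;X)$ and write $\cL^\gamma(X)$ for the closed subspace of progressively measurable processes. Throughout, $u_0\in L^2(\Omega;V_B)$ and $v_0\in L^2(\Omega;H)$ are $\F_0$-measurable and $f\in\cL^q(V_A^*)$.

The following two assumptions are those of~\cite{ES}. Measurability of an operator refers to its dependence on $\omega$ when the other arguments are fixed.

\begin{assumptionB}
The operator $B:V_B\times\Omega\to V_B^*$ is weakly $\F_0$-measurable. There are constants $\mu_B,c_B>0$ such that, almost surely, $B$ is linear and symmetric with $\langle Bw,w\rangle\ge\mu_B\|w\|_{V_B}^2$ and $\|Bw\|_{V_B^*}\le c_B\|w\|_{V_B}$ for all $w\in V_B$.
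\end{assumptionB}

We put $|w|_B^2:=\langle Bw,w\rangle$ and give $\cH:=L^2(\Omega;V_B\times H)$ the equivalent Hilbert norm defined by
\[
\|(u,v)\|^2:=\E\big(|u|_B^2+|v|^2\big).
\]

\begin{assumptionAC}
The operators $A:V_A\times\Omega\to V_A^*$ and $C:V_B\times V_A\times\Omega\to l^2(H)$ are weakly $\F_0$-measurable, and there are constants $c_A,\mu_A>0$ and $\lambda_A,\lambda_B,\kappa\ge0$ for which the following holds almost surely. The operator $A$ is hemicontinuous, that is, weakly continuous along line segments, and for all $u,u'\in V_B$ and $v,v'\in V_A$
\begin{align*}
\|Av\|_{V_A^*}&\le c_A(1+\|v\|_{V_A})^{p-1},\\
\langle Av-Av',v-v'\rangle+\lambda_A|v-v'|^2&\ge\tfrac12|C(u,v)-C(u',v')|^2-\lambda_B|u-u'|_B^2,\\
\langle Av,v\rangle+\lambda_A|v|^2&\ge\mu_A\|v\|_{V_A}^p+\tfrac12|C(u,v)|^2-\lambda_B|u|_B^2-\kappa .
\end{align*}
\end{assumptionAC}

Let $\lambda:=2\max(\lambda_A,\lambda_B,\kappa)$. We introduce a quadratic form $Q$ on $V_B\times V_A\times V_A^*\times l^2(H)$ and a map $\Gamma$ into that space by
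\[
Q(u,v,a,b):=2\langle a,v\rangle-|b|^2+\lambda\big(|u|_B^2+|v|^2\big),
\qquad
\Gamma(u,v):=\big(u,v,Av,C(u,v)\big).
\]
Assumption AC then gives
\begin{gather}
Q\big(\Gamma(u,v)-\Gamma(u',v')\big)\ge0,\label{eq:mon}\\
Q\big(\Gamma(u,v)\big)\ge2\mu_A\|v\|_{V_A}^p-\lambda,\label{eq:coer}\\
\|Av\|_{V_A^*}^q+|C(u,v)|^2\le c\big(1+\|u\|_{V_B}^2+\|v\|_{V_A}^p\big).\label{eq:growth}
\end{gather}

Apart from basic functional analysis and Bochner integration, we use three textbook facts.
\begin{enumerate}[(a)]
\item A monotone hemicontinuous operator from a reflexive Banach space to its dual is demicontinuous, that is, continuous from the norm topology to the weak topology~\cite[Proposition~26.4]{Zeidler}.
\item A continuous map $\Phi$ of a finite dimensional Euclidean space to itself is onto if $(\Phi w,w)/|w|\to\infty$ as $|w|\to\infty$. This is a consequence of Brouwer's theorem~\cite[Theorem~3.3]{Deimling}.
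\item Elementary integrands are dense in $\cL^2(l^2(H))$. For $b$ in this space, $\int_0^\cdot b\,dW=\sum_j\int_0^\cdot b_j\,dW_j$ is a continuous $H$-valued martingale and satisfies the It\^o isometry~\cite[Section~2.3]{PR}. Thus, for $s\le t$, $F\in\F_s$ and $\F_s$-measurable $\zeta\in L^2(\Omega;H)$,
\begin{equation}\label{eq:iso}
\E\,\one_F\Big|\zeta+\int_s^t b\,dW\Big|^2=\E\,\one_F\Big(|\zeta|^2+\int_s^t|b(s')|^2\,ds'\Big).
\end{equation}
\end{enumerate}
By (a), applied to $A+\lambda_AI$, the operator $A$ is demicontinuous. By~\eqref{eq:mon} and the growth of $A$, the operator $C$ is continuous. In view of Pettis' theorem, $\Gamma$ therefore preserves measurability and progressive measurability. By~\eqref{eq:growth}, it maps bounded subsets of $L^2(V_B)\times L^p(V_A)$ to bounded subsets of the reflexive space
\[
\cZ:=L^2(V_B)\times L^p(V_A)\times L^q(V_A^*)\times L^2(l^2(H)).
\]

\begin{definition}[Solution]\label{def:sol}
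A process $v\in\cL^p(V_A)$ with $u:=u_0+Kv\in\cL^2(V_B)$ is a \emph{solution} if it agrees $(dt\times d\P)$-almost everywhere with a process, again called $v$, which almost surely is continuous in $H$ and satisfies~\eqref{eq:main} in $V_A^*$ for all $t\in[0,T]$.
\end{definition}

\begin{theorem}[Uniqueness]\label{thm:unique}
Under Assumptions AC and B, any two solutions $v_1$ and $v_2$ are indistinguishable, and so are $u_0+Kv_1$ and $u_0+Kv_2$.
\end{theorem}

From now on we fix sequences $m_\ell,r_\ell,N_\ell\to\infty$ such that $\tau_\ell:=T/N_\ell$ satisfies $\lambda\tau_\ell<1$ for all $\ell$. We also fix $\F_0$-measurable initial values $U^0_\ell=(u^0_\ell,v^0_\ell)\in\cH$ with components in $V_{m_\ell}$ such that $U^0_\ell\to U_0:=(u_0,v_0)$ in $\cH$. Such values exist, because $U_0$ is a limit of $\F_0$-measurable simple random variables with components in $\bigcup_mV_m$. The solution of~\eqref{eq:scheme} with these parameters is extended to $(0,T]$ by
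\[
u_\ell(t):=u^n,\quad v_\ell(t):=v^n\qquad\text{for }t\in(t_{n-1},t_n].
\]

\begin{theorem}[Existence and convergence]\label{thm:main}
Under Assumptions AC and B, problem~\eqref{eq:main} has a solution $v$. For every $\ell$ the scheme~\eqref{eq:scheme} has a unique solution and, with $u=u_0+Kv$, as $\ell\to\infty$,
\begin{gather*}
u_\ell\rightharpoonup u\ \text{ in }L^2((0,T)\times\Omega;V_B),\qquad
v_\ell\rightharpoonup v\ \text{ in }L^p((0,T)\times\Omega;V_A),\\
u_\ell(t)\to u(t)\ \text{ in }L^2(\Omega;V_B),\qquad
v_\ell(t)\to v(t)\ \text{ in }L^2(\Omega;H)\qquad\text{for every }t\in(0,T].
\end{gather*}
\end{theorem}

\begin{remark}
These are Theorems~2.3 and~2.4 of~\cite{ES}, except that strong convergence is stated there for $t=T$ only. As in~\cite{ES}, the embedding $V_A\hookrightarrow V_B$ is part of the hypotheses.
\end{remark}

The proof consists in comparing the discrete energy inequality~\eqref{eq:discrete} with its continuous counterpart~\eqref{eq:continuous}. Their difference is~\eqref{eq:key}, from which existence and strong convergence are read off together.

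\section{The discrete problem: solvability and energy inequality}\label{sec:discrete}

In the proofs of this section we mostly drop the index $\ell$.

\begin{lemma}[Solvability of the scheme]\label{lem:solve}
The scheme~\eqref{eq:scheme} has an almost surely unique solution. For $n\ge1$, the random variable $v^n$ is $\F_{t_n}$-measurable and belongs to $L^p(\Omega;V_A)$.
\end{lemma}

\begin{proof}
Suppose that the first $n-1$ steps have been carried out. Then $\xi^n\in L^2(\Omega;H)$: for $n=1$ since $\xi^1=v^0$, and otherwise by~\eqref{eq:growth} and~\eqref{eq:iso}. Give $V_m$ the inner product of $H$. Step $n$ is the equation $\Phi v^n=d$ in $V_m$, where
\[
(\Phi w,\varphi):=(w,\varphi)+\tau\langle Aw+\tau Bw,\varphi\rangle,\qquad
(d,\varphi):=(\xi^n,\varphi)+\tau\langle f^n-Bu^{n-1},\varphi\rangle .
\]
Almost surely, $\Phi$ is continuous, and~\eqref{eq:mon}, \eqref{eq:coer} and $\lambda\tau<1$ give
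\[
(\Phi w-\Phi w',w-w')\ge\tfrac12|w-w'|^2,\qquad
(\Phi w,w)\ge\tau\mu_A\|w\|_{V_A}^p-\tfrac12 .
\]
So $\Phi$ is bijective by (b), and $v^n:=\Phi^{-1}d$ satisfies $|v^n-w|\le2|d-\Phi w|$ for all $w\in V_m$. The first term $w$ of a fixed dense sequence in $V_m$ for which $|d-\Phi w|<1/k$ is an $\F_{t_n}$-measurable random variable, and it tends to $v^n$ as $k\to\infty$. Finally, $\tau\mu_A\|v^n\|_{V_A}^p\le(d,v^n)+\frac12$ with $d\in L^q(\Omega;V_m)$, so that $v^n\in L^p(\Omega;V_A)$ by Young's inequality.
\end{proof}

Let $U_\ell:=(u_\ell,v_\ell)$ and $Z_\ell:=\Gamma(u_\ell,v_\ell)$. For $t\in(t_{n-1},t_n]$, put
\[
\theta_\ell(t):=t_n,\qquad \rho_\ell(t):=(1-\lambda\tau_\ell)^{n-1}.
\]
Then $\theta_\ell(t)\to t$ and $\rho_\ell(t)\to e^{-\lambda t}$ as $\ell\to\infty$.

\begin{lemma}[Discrete energy inequality]\label{lem:discrete}
For all $\ell$ and $t\in(0,T]$,
\begin{equation}\label{eq:discrete}
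(1-\lambda\tau_\ell)\rho_\ell(t)\|U_\ell(t)\|^2
+\E\int_0^{\theta_\ell(t)}\rho_\ell\big[Q(Z_\ell)-2\langle f,v_\ell\rangle\big]ds
\le\|U^0_\ell\|^2 .
\end{equation}
Consequently, $\sup_{\ell,t}\|U_\ell(t)\|<\infty$ and $(Z_\ell)$ is bounded in $\cZ$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic} and~\eqref{eq:scheme} with $\varphi=v^n$,
\[
|v^n|^2-|\xi^n|^2\le2\tau\langle f^n-Av^n-Bu^n,v^n\rangle,\qquad
|u^n|_B^2-|u^{n-1}|_B^2\le2\tau\langle Bu^n,v^n\rangle .
\]
Write $U^n:=(u^n,v^n)$, $e_0:=\|U^0\|^2$ and $e_n:=\|U^n\|^2+\tau\E|C(U^n)|^2$ for $n\ge1$. By~\eqref{eq:iso}, we have $\|(u^{n-1},\xi^n)\|^2\le e_{n-1}$. Adding the two inequalities and taking expectations thus gives
\[
\|U^n\|^2+2\tau\E\langle Av^n-f^n,v^n\rangle\le e_{n-1}.
\]
By the definition of $Q$ and since $\|U^n\|^2\le e_n$, this implies
\[
(1-\lambda\tau)e_n+\tau\E\big[Q(\Gamma(U^n))-2\langle f^n,v^n\rangle\big]\le e_{n-1}.
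\]
After multiplication by $(1-\lambda\tau)^{n-1}$ these inequalities telescope. As $\tau\langle f^n,v^n\rangle=\int_{t_{n-1}}^{t_n}\langle f,v_\ell\rangle\,ds$, we obtain~\eqref{eq:discrete}.

By~\eqref{eq:coer} and Young's inequality, the square bracket in~\eqref{eq:discrete} is at least $\mu_A\|v_\ell\|_{V_A}^p-c(1+\|f\|_{V_A^*}^q)$. All weights lie between $(1-\lambda\tau_\ell)^{N_\ell}$ and $1$, and this lower bound is positive and tends to $e^{-\lambda T}$. Hence $\|U_\ell(t)\|$ and $\|v_\ell\|_{L^p(V_A)}$ are bounded, and so is $Z_\ell$ by~\eqref{eq:growth}.
\end{proof}

\section{The energy equality and continuity of paths}\label{sec:energy}

This section is independent of the discretization. Let $\cW$ be the linear space of triples $(x_0,g,b)$, with $\F_0$-measurable $x_0\in L^2(\Omega;H)$, $g\in\cL^q(V_A^*)$ and $b\in\cL^2(l^2(H))$, for which the continuous $V_A^*$-valued process
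\[
x(t):=x_0+\int_0^tg\,ds+\int_0^tb\,dW
\]
agrees almost everywhere with an element of $\cL^p(V_A)$. We let $x$ stand for the triple. For a stopping time $\sigma\le T$, put
\[
J_\sigma(x):=\E|x_0|^2+\E\int_0^\sigma\big[2\langle g,x\rangle+|b|^2\big]ds .
\]

\begin{theorem}[Energy equality]\label{thm:energy}
Let $x\in\cW$. Almost surely, $x$ is a continuous map from $[0,T]$ to $H$. Moreover, $\E|x(t)|^2=J_t(x)$ for all $t\in[0,T]$.
\end{theorem}

The statement is a known consequence of the It\^o formula of~\cite{KR,Pardoux}. We neither need nor prove the pathwise version of that formula.

\begin{proof}
Extend the norm of $H$ to $V_A^*$ by $|y|:=\sup\{\langle y,\varphi\rangle:\varphi\in V_A,\ |\varphi|\le1\}$. This function is lower semicontinuous on $V_A^*$ and finite exactly on $H$. In particular, $t\mapsto|x(t)|$ is lower semicontinuous.

\emph{Step 1: an inequality.} We claim that, for every $x\in\cW$ and every stopping time $\sigma\le T$,
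\begin{equation}\label{eq:upper}
\E|x(\sigma)|^2\le J_\sigma(x).
\end{equation}
For negative times set $x=x_0$, $g=0$, $b=0$ and $\F_t=\F_0$. Let $0<h<T$, $\sigma_h:=\min(\sigma,T-h)$ and $(S_h\psi)(t):=h^{-1}\int_{t-h}^t\psi\,ds$. For almost every $t\in(0,T)$, we have $x(t)\in L^p(\Omega;V_A)$ and $x(t-h)\in L^2(\Omega;H)$. With $\xi:=x(t-h)+\int_{t-h}^tb\,dW$ we have $x(t)-\xi=hS_hg(t)$, so~\eqref{eq:basic} gives
\[
|x(t)|^2\le|\xi|^2+2h\langle S_hg(t),x(t)\rangle .
\]
The event $F:=\{\sigma_h>t-h\}$ belongs to $\F_{t-h}$. Hence, by~\eqref{eq:iso},
\[
\E\,\one_F\big[|x(t)|^2-|x(t-h)|^2\big]
\le h\,\E\,\one_F\big[2\langle S_hg(t),x(t)\rangle+S_h(|b|^2)(t)\big].
\]
Integrating over $t\in(0,T)$ and dividing by $h$, we find
\[
\E\,\frac1h\int_{\sigma_h}^{\sigma_h+h}|x|^2\,dt
\le\E|x_0|^2+\E\int_0^{\sigma_h+h}\big[2\langle S_hg,x\rangle+S_h(|b|^2)\big]dt .
\]
Let $h\to0$. Since $S_hg\to g$ in $L^q(V_A^*)$ and $S_h(|b|^2)\to|b|^2$ in $L^1((0,T)\times\Omega)$, the right-hand side tends to $J_\sigma(x)$. The interval $[\sigma_h,\sigma_h+h]$ contains $\sigma$, so lower semicontinuity and Fatou's lemma give~\eqref{eq:upper}.

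\emph{Step 2: a splitting.} Let $\eta>0$. Since $V_A$ is dense in $H$, there are a simple, $\F_0$-measurable, $V_A$-valued $\bar x_0$ and an elementary integrand $\bar b$ such that
\[
\E|x_0-\bar x_0|^2+\E\int_0^T|b-\bar b|^2\,ds\le\eta/2,
\]
where $\bar b$ has finitely many nonzero components, each a finite sum of terms $\one_F\one_{(s,s']}\varphi$ with $F\in\F_s$ and $\varphi\in V_A$. The martingale $M:=\bar x_0+\int_0^\cdot\bar b\,dW$ is continuous in $V_A$ and belongs to $\cL^p(V_A)$. For $k>0$, define
\[
y(t):=k\int_0^te^{-k(t-s)}(x-M)(s)\,ds,\qquad z:=x-M-y .
\]
Then $y\in\cL^p(V_A)$ is absolutely continuous in $V_A$ with $y'=kz$. The kernels $ke^{-kt}\one_{\{t>0\}}$ form an approximate identity, so $z\to0$ in $L^p(V_A)$ as $k\to\infty$. Fix $k$ so large that $2\|g\|_{L^q(V_A^*)}\|z\|_{L^p(V_A)}\le\eta/2$. The processes $M$, $y$ and $z$ belong to $\cW$, with the triples
\[
(\bar x_0,0,\bar b),\qquad(0,kz,0),\qquad(x_0-\bar x_0,\ g-kz,\ b-\bar b);
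\]
here we use $q\le p$. The drift $-kz$ contributes $-2k|z|^2\le0$ to the integrand of $J_\sigma(z)$. Therefore, by~\eqref{eq:upper},
\begin{equation}\label{eq:small}
\E|z(\sigma)|^2\le J_\sigma(z)\le\eta\qquad\text{for every stopping time }\sigma\le T.
\end{equation}

\emph{Step 3: equality.} Fix $t$. By~\eqref{eq:upper}, the defect $D(x):=J_t(x)-\E|x(t)|^2$ is a finite, nonnegative quadratic form on $\cW$, so $D^{1/2}$ is a seminorm. Now $D(M)=0$ by~\eqref{eq:iso}, $D(y)=0$ because $(|y|^2)'=2(y',y)$, and $D(z)\le\eta$ by~\eqref{eq:small}. The triangle inequality gives $D(x)\le\eta$. As $\eta$ was arbitrary, $D(x)=0$.

\emph{Step 4: continuity.} Let $\delta>0$ and let $I\subset[0,T]$ be finite. Take for $\sigma$ the first $t\in I$ with $|z(t)|>\delta$, or $T$ if there is none. Then~\eqref{eq:small} gives $\P(\max_I|z|>\delta)\le\eta/\delta^2$. Let $I$ increase to a dense set. Since $\{t:|z(t)|>\delta\}$ is open in $[0,T]$, we obtain
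\[
\P\Big(\sup_{t\in[0,T]}|x(t)-M(t)-y(t)|>\delta\Big)\le\eta/\delta^2 .
\]
Choose $\delta=2^{-j}$ and $\eta=8^{-j}$, $j\in\N$. By the Borel--Cantelli lemma, $x$ is almost surely a uniform limit in $H$ of continuous functions.
\end{proof}

We apply the theorem to the linear system
\begin{equation}\label{eq:linear}
u(t)=u_0+\int_0^tv\,ds,\qquad
v(t)=v_0+\int_0^t(f-a-Bu)\,ds+\int_0^tb\,dW .
\end{equation}
Whenever it holds $(dt\times d\P)$-almost everywhere, we use its right-hand sides to define $U(t):=(u(t),v(t))$ for all $t$.

\begin{corollary}\label{cor:energy}
Let $Z=(u,v,a,b)\in\cZ$ be progressively measurable and satisfy~\eqref{eq:linear} almost everywhere. Then $v$ is almost surely continuous in $H$, and for all $t\in[0,T]$
\begin{equation}\label{eq:continuous}
e^{-\lambda t}\|U(t)\|^2+\E\int_0^te^{-\lambda s}\big[Q(Z)-2\langle f,v\rangle\big]ds=\|U_0\|^2 .
\end{equation}
\end{corollary}

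\begin{proof}
Because $V_A\hookrightarrow V_B$ and $q\le2$, we have $Bu\in\cL^q(V_A^*)$, so Theorem~\ref{thm:energy} applies to $v$. Also, $u$ is absolutely continuous in $V_B$ with $(|u|_B^2)'=2\langle Bu,v\rangle$. Hence $\|U\|^2$ is absolutely continuous with derivative
\[
\E\big[2\langle f-a,v\rangle+|b|^2\big]=\lambda\|U\|^2-\E\big[Q(Z)-2\langle f,v\rangle\big].
\]
The product rule gives~\eqref{eq:continuous}.
\end{proof}

\section{Passing to weak limits}\label{sec:limits}

We will use the following observation. If $x_\ell\rightharpoonup x$ and $R_\ell$, $R$ are bounded linear operators whose adjoints satisfy $R_\ell^*y\to R^*y$ in norm for every $y$, then
\begin{equation}\label{eq:weak}
R_\ell x_\ell\rightharpoonup Rx,
\end{equation}
since $\langle y,R_\ell x_\ell\rangle=\langle R_\ell^*y,x_\ell\rangle$. On the factors of $\cZ$, this covers three operations:
\begin{enumerate}[(i)]
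\item the delay $x\mapsto\one_{(\tau_\ell,T]}\,x(\cdot-\tau_\ell)$, with $R$ the identity, by continuity of translations;
\item truncation in $l^2(H)$ after $r_\ell$ components, with $R$ the identity, by dominated convergence;
\item multiplication by uniformly bounded functions of time that converge almost everywhere, with $R$ the multiplication by their limit, again by dominated convergence.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Suppose that $Z_\ell\rightharpoonup Z=(u,v,a,b)$ in $\cZ$ along a subsequence. Then $Z$ is progressively measurable and satisfies~\eqref{eq:linear} almost everywhere. Along the same subsequence, $U_\ell(t)\rightharpoonup U(t)$ in $\cH$ for every $t\in(0,T]$.
\end{lemma}

\begin{proof}
The delay of $Z_\ell$ is progressively measurable and tends weakly to $Z$ by (i). So $Z$ is progressively measurable. By (i) and (ii),
\[
b_\ell:=\one_{(\tau_\ell,T]}\,C^{r_\ell}\big(U_\ell(\cdot-\tau_\ell)\big)\rightharpoonup b\quad\text{in }\cL^2(l^2(H)).
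\]
Fix $t\in(0,T]$. Summing~\eqref{eq:scheme} gives $u_\ell(t)=u^0_\ell+\int_0^{\theta_\ell(t)}v_\ell\,ds$ and, for $\varphi\in V_{m_\ell}$,
\[
(v_\ell(t),\varphi)=\Big\langle v^0_\ell+\int_0^{\theta_\ell(t)}(f-Av_\ell-Bu_\ell)\,ds+\int_0^{\theta_\ell(t)}b_\ell\,dW,\ \varphi\Big\rangle .
\]
Denote the right-hand sides in~\eqref{eq:linear} by $\tilde u(t)$ and $\tilde v(t)$. The operator $B$ and both kinds of integral over $(0,T)$ are bounded linear maps and thus preserve weak convergence. Using (iii) with the functions $\one_{(0,\theta_\ell(t)]}$, we get
\[
u_\ell(t)\rightharpoonup\tilde u(t)\ \text{ in }L^2(\Omega;V_B),\qquad
(v_\ell(t),\varphi)\rightharpoonup\langle\tilde v(t),\varphi\rangle\ \text{ in }L^q(\Omega)
\]
for all $\varphi\in\bigcup_mV_m$. These $\varphi$ are dense in the separable space $V_A$, so every weak cluster point of the bounded sequence $U_\ell(t)$ in $\cH$ equals $(\tilde u(t),\tilde v(t))$. Hence $U_\ell(t)\rightharpoonup(\tilde u(t),\tilde v(t))$ in $\cH$.

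The bound on $U_\ell(t)$ is uniform in $t$. By dominated convergence, $U_\ell\rightharpoonup(\tilde u,\tilde v)$ in $L^2(V_B\times H)$. Therefore $(u,v)=(\tilde u,\tilde v)$ almost everywhere, which is~\eqref{eq:linear}.
\end{proof}

\section{Identification of the limits. Proof of existence and convergence}\label{sec:identify}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme is uniquely solvable by Lemma~\ref{lem:solve}. By Lemma~\ref{lem:discrete}, every subsequence has a further subsequence along which $Z_\ell\rightharpoonup Z=(u,v,a,b)$ in $\cZ$. We work along the latter. By Lemma~\ref{lem:limit}, Corollary~\ref{cor:energy} applies to $Z$.

Fix $t\in(0,T]$ and $w\in L^p(V_A)$, and let $Y:=\Gamma(u,w)\in\cZ$. If $Q(\cdot,\cdot)$ denotes the symmetric bilinear form belonging to $Q$, then~\eqref{eq:mon} says that
\[
Q(Z_\ell)\ge2Q(Z_\ell,Y)-Q(Y).
\]
Insert this into~\eqref{eq:discrete}. The square bracket becomes affine in $Z_\ell$, so~\eqref{eq:weak}, with the multipliers $\rho_\ell\one_{(0,\theta_\ell(t)]}$, yields
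\[
e^{-\lambda t}\limsup_\ell\|U_\ell(t)\|^2
+\E\int_0^te^{-\lambda s}\big[2Q(Z,Y)-Q(Y)-2\langle f,v\rangle\big]ds\le\|U_0\|^2 .
\]
Now subtract~\eqref{eq:continuous}. Since $U_\ell(t)\rightharpoonup U(t)$, the difference $\|U_\ell(t)\|^2-\|U(t)\|^2$ has the same upper limit as $\|U_\ell(t)-U(t)\|^2$. We arrive at
\begin{equation}\label{eq:key}
\begin{split}
0&\le e^{-\lambda t}\limsup_\ell\|U_\ell(t)-U(t)\|^2
\le\E\int_0^te^{-\lambda s}Q(Z-Y)\,ds\\
&=\E\int_0^te^{-\lambda s}\big[2\langle a-Aw,v-w\rangle+\lambda|v-w|^2-|b-C(u,w)|^2\big]ds .
\end{split}
\end{equation}

The choice $w=v$ shows both that $U_\ell(t)\to U(t)$ in $\cH$ for every $t$ and that $b=C(u,v)$. Next take $t=T$ and $w=v-\varepsilon z$ with $z\in L^p(V_A)$ and $0<\varepsilon<1$. Drop the last term in~\eqref{eq:key}, divide by $2\varepsilon$ and let $\varepsilon\to0$. Hemicontinuity, the growth condition and dominated convergence give
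\[
\E\int_0^Te^{-\lambda s}\langle a-Av,z\rangle\,ds\ge0 .
\]
As $z$ is arbitrary, $a=Av$. Thus~\eqref{eq:linear} is~\eqref{eq:main}. By Corollary~\ref{cor:energy}, $v$ is continuous in $H$, so it is a solution in the sense of Definition~\ref{def:sol}.

By Theorem~\ref{thm:unique}, the limit does not depend on the subsequence. All the asserted convergences therefore hold for the whole sequence.
\end{proof}

\section{Uniqueness of the solution}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u_i:=u_0+Kv_i$. The process $Z:=\Gamma(u_1,v_1)-\Gamma(u_2,v_2)\in\cZ$ is progressively measurable and satisfies~\eqref{eq:linear} with $u_0$, $v_0$ and $f$ replaced by zero. By~\eqref{eq:mon}, $Q(Z)\ge0$. Hence~\eqref{eq:continuous} shows that, for each $t$, almost surely $u_1(t)=u_2(t)$ and $v_1(t)=v_2(t)$. Since the paths are continuous, the exceptional set can be chosen independently of $t$.
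\end{proof}

\end{document}
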